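\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gbox}{\Gamma_{\mathrm{box}}}
\newcommand{\vin}{v^{\mathrm t}_{\mathrm{in}}}
\newcommand{\vout}{v^{\mathrm t}_{\mathrm{out}}}
\newcommand{\xig}{\xi_{\mathrm g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of controllability for chains of rotating scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Eckmann and Jacquet showed that a chain of dispersing billiard cells, each
with a rotating disk at its center, can be emptied and brought to rest by
injecting particles from a heat bath. We give a short proof of their theorem.
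We first plan the motion of the particles without regard to the spins of the
disks. We then go through the disks once, from right to left, prescribing the
whole history of each disk as a step function and adding one fast particle for
each jump that is not yet accounted for. Since that particle touches no disk
farther to the right, nothing ever has to be corrected.
\end{abstract}

\section{Introduction}

How Fourier's law emerges from mechanics is an old question \cite{BLR}. One
model in which it can be examined is a Lorentz gas whose scatterers are pinned
but free to turn, so that particles exchange energy without ever meeting.
Simulations of this gas show local equilibrium and normal transport
\cite{LLM}. Eckmann and Young \cite{EY} derived energy profiles for chains of
such cells, assuming among other things that there is a unique steady state.
As a step towards uniqueness, Eckmann and Jacquet \cite{EJ} proved that these
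chains are \emph{controllable}: the baths can remove all particles and stop
all disks at angle zero. Building on this, Yarmola \cite{Y} proved that there
is at most one absolutely continuous steady state for a row of disks in a
rectangle.

In this paper we reprove the main result of \cite{EJ} (theorem~5.5 there,
theorem~\ref{main} below), for the same cells and the same initial states.
Three ideas are taken from \cite{EJ}: the spin of a disk decides in which
direction a particle leaves it; a very fast particle, called a \emph{driver},
can change that spin; and a particle can get around a disk by short hops off
the wall. The difficult step in \cite{EJ} is the control of a distant disk.
There, a cascade of drivers steering other drivers is rescaled and tuned, by a
continuity and monotonicity argument, until the disk receives the right spin,
and the disks disturbed on the way are then restored. We need no tuning and no
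restoration. Each driver is constructed outwards from the collision it is
meant to make, and one pass through the disks settles the steering, the final
spins and the final angles together. We also prove that simultaneous
collisions can be avoided, which in \cite{EJ} is inferred without further
detail from the freedom in the choice of paths. No lemma of \cite{EJ} is used.
The only substantial result we quote is the ergodicity of dispersing
billiards. As in \cite{EJ}, it serves only to show that the admissible initial
states have full measure.

One clause of the theorem needs a correction. As printed in \cite{EJ}, it says
that a whole open set of injection sequences leads \emph{exactly} to the state
of rest. This is false for non-empty open sets (remark~\ref{literal}). We
prove that one sequence leads exactly to that state, and that an open set of
sequences leads into any given neighbourhood of it, with the chain exactly
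empty. This is the form needed for the application to invariant measures in
\cite{EJ}, and it is the form used in \cite{Y}.

Sections~\ref{baths} and~\ref{models} describe the baths and the chain.
Section~\ref{one} establishes two facts about the geometry of a single cell,
and section~\ref{many} proves the theorem. We end with some extensions.

\section{Heat baths}\label{baths}

A \emph{realization} $\I$ of the injection process on $[0,T]$ is a finite list
of injections. Each consists of a time in $(0,T)$, a point in one of the two
end openings of the chain, and an inward velocity. Two lists are close if they
have the same length and their entries are close. The baths are assumed to
give positive probability to every non-empty open set of realizations, as
Poisson baths with positive densities do.

\section{Mechanical models}\label{models}

The chain consists of $N$ translates of one cell, placed side by side along
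the $x$-axis. The $j$th cell contains a disk $D_j$ with angle
$\varphi_j\in\R/2\pi\mathbb Z$ and spin $\omega_j=\dot\varphi_j$, counted
clockwise. The two end openings are called the \emph{exits}; a particle that
reaches one is removed. Particles move in straight lines, ignore each other,
pass freely between adjacent cells and are reflected specularly by the walls.
When a particle hits a disk, the normal and (clockwise) tangential components
of its velocity and the spin of the disk change by
\begin{equation}\label{rule}
(v^{\mathrm n},v^{\mathrm t},\omega)\longmapsto
(-v^{\mathrm n},\omega,v^{\mathrm t}).
\end{equation}
The word \emph{collision} will always refer to such an event, and never to a
reflection at a wall. The motion is undefined if a particle hits a corner or
if two particles hit the same disk at once.

\subsection{Geometry of the cell}

The cell $\Gamma$ is obtained from a compact connected domain
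$\Gbox\subset[0,L]\times\R$ by removing a disk $D$. The hypotheses are those
of \cite{EJ}:
\begin{enumerate}
\item The boundary of $\Gbox$ consists of the openings $\{0\}\times[-a,a]$ and
$\{L\}\times[-a,a]$, with $a>0$, and of finitely many dispersing circular arcs
$\partial\Gamma_k$, the \emph{walls}. The end points of the arcs are the
\emph{corners}. We write $C_k$ for the circle containing $\partial\Gamma_k$.
\item The disk $D$ has center $c=(L/2,0)$ and radius $r$, and lies in the
interior of $\Gbox$.
\item For each $z\in\partial\Gbox$, the segment $[c,z]$ meets $\partial\Gbox$
only at $z$.
\end{enumerate}

\begin{definition}\label{illum}
A point $p\in\partial D$ is \emph{illuminated} if there is a wall point $z$,
not a corner, such that the segment $[p,z]$ is perpendicular to the wall, is
not tangent to $D$, and meets $\partial\Gamma$ only at its ends. The cell and
the chain are \emph{1-controllable} if every point of $\partial D$ is
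illuminated.
\end{definition}

This is the requirement in \cite{EJ} that the open illuminated segments cover
$\partial D$. We assume it from now on.

\subsection{Phase space}

A state lists the positions and velocities of finitely many particles and the
angles and spins of the disks. The phase space is the disjoint union over the
number of particles, and Liouville measure is Lebesgue measure on each piece.
We write $\Phi^t(\xi_0,\I)$ for the state at time $t$ produced from $\xi_0$ by
the realization $\I$. In the \emph{ground state} $\xig$ there are no particles
and $\varphi_j=\omega_j=0$ for all $j$.

\subsection{The strategy}

Rule \eqref{rule} has two independent halves. The reversal of $v^{\mathrm n}$
concerns the particle alone, and it fixes the timetable of the particle once
its path is chosen. The exchange of $v^{\mathrm t}$ and $\omega$ is a
condition on the spin of the disk. We first plan trajectories that respect
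only the first half. We then enforce the second half, one disk at a time, by
adding further trajectories of the same kind.

\section{One-cell analysis}\label{one}

\subsection{Paths and runs}

The next definition applies to a single cell and to the chain alike.

\begin{definition}
An \emph{admissible path} is a finite polygonal path with its interior
vertices on the walls and disks. It obeys the law of reflection at the walls,
avoids the corners, is never tangent to a disk, and meets the exits at most at
its ends. A \emph{run} is a motion along an admissible path whose speed is
positive and constant between visits to the disks, and whose normal velocity
is reversed at each collision. The tangential velocities before and after a
collision are denoted by $\vin$ and $\vout$.
\end{definition}

If the path makes angles $\alpha_{\mathrm{in}}$, $\alpha_{\mathrm{out}}$ with
the normal at a collision, the condition on the speeds is
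\[
|v_{\mathrm{in}}|\cos\alpha_{\mathrm{in}}
=|v_{\mathrm{out}}|\cos\alpha_{\mathrm{out}},
\]
and both cosines are positive. So an admissible path and an initial speed
determine exactly one run, whose duration is finite and depends continuously
on the vertices. A run remains a run if it is shifted in time, reversed, or
speeded up by a constant factor.

\subsection{Hops}

A \emph{hop} is an admissible path $[p,z]\cup[z,q]$ with $p,q\in\partial D$
and $z$ on a wall, such that both segments are transversal to the wall and
meet $\partial\Gamma$ only at their ends.

\begin{lemma}\label{hops}
Every point of $\partial D$ lies in an open arc $U$ such that any $p,q\in U$
are joined by a hop that depends continuously on $(p,q)$.
\end{lemma}

\begin{proof}
Let $p_0\in\partial D$, and let $z_0\in\partial\Gamma_k$ be given by
definition~\ref{illum}. The wall is dispersing, so $p_0$ lies outside $C_k$
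and $z\mapsto|p_0-z|$ has a non-degenerate minimum on $C_k$ at $z_0$. By the
implicit function theorem, for $p,q$ near $p_0$ the function
$z\mapsto|p-z|+|z-q|$ on $C_k$ has a critical point $z(p,q)$ near $z_0$,
continuous in $(p,q)$. Criticality is the law of reflection. Both segments are
close to $[p_0,z_0]$, so they too meet $\partial\Gamma$ only at their ends,
transversally and away from the corners.
\end{proof}

The second fact will let us avoid simultaneous collisions.

\begin{lemma}\label{timing}
Fix $p\in\partial D$ and $u,\tau>0$. Only finitely many hops from $p$ last
exactly $\tau$ when they are run with initial normal speed $u$.
\end{lemma}

\begin{proof}
A hop from $p$ is determined by its reflection point $z$, and we may restrict
$z$ to one circle $C_k$, with $p$ outside $C_k$. Let $e=(p-c)/r$, let $\nu$ be
the outward unit normal of $C_k$ at $z$, and put
\[
w=z-p,\qquad h=w\cdot e,\qquad w'=w-2(w\cdot\nu)\nu .
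\]
The particle moves with velocity $uw/h$ until time $h/u$, and then with
velocity $uw'/h$. If the hop lasts $\tau$, the point $z+(u\tau/h-1)w'$ lies on
$\partial D$, so $z$ is a zero of
\[
P(z)=\bigl|h(z-c)+(u\tau-h)w'\bigr|^2-r^2h^2 .
\]
This formula defines a trigonometric polynomial on the whole of $C_k$. At a
point $z$ where the line $pz$ is tangent to $C_k$ we have $w'=w$, and since
$z-c=w+re$,
\[
P(z)=|hre+u\tau w|^2-r^2h^2=2ru\tau h^2+u^2\tau^2|w|^2>0 .
\]
Hence $P$ is not identically zero, and it has finitely many zeros.
\end{proof}

\section{$N$-cell analysis}\label{many}

We use the notions of admissible state and admissible movie from \cite{EJ}.

\begin{definition}\label{admissible}
A state with particles $(q_{0,i},v_{0,i})$, $i=1,\dots,n$, is
\emph{admissible} if the following holds. Each particle starts at an interior
point with non-zero velocity, and first reaches a disk or an exit at a finite
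time $t_i>0$, without meeting a corner. The particles that reach a disk do so
non-tangentially and at pairwise distinct times.

An \emph{admissible movie} is a motion in which each of the $n$ particles,
called \emph{tracers}, follows an admissible path to an exit in finite time,
and no two collisions are simultaneous.
\end{definition}

The flight of particle $i$ up to time $t_i$ does not depend on the injections.
It is a run, because reflections at dispersing walls can accumulate only at a
corner.

Let $\ell_j$ and $\rho_j$ be the leftmost and rightmost points of $D_j$, and
let $\rho_0$ be the midpoint of the left exit. By hypothesis~3, the horizontal
segment $[\ell_j,\rho_{j-1}]$ meets no wall. A \emph{leg} is either a hop, or
a segment from $D_j$ to $D_{j-1}$ (to the left exit if $j=1$) that touches no
wall and is transversal at both ends.

\begin{lemma}\label{corridor}
Every $p\in\partial D_j$ has a \emph{corridor}: a sequence of non-empty sets
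$A_0\ni p,\ A_1,\dots,A_m$, with $A_m$ open in the left exit and each of the
others open in one of $\partial D_1,\dots,\partial D_j$, such that every point
of $A_{i-1}$ is joined to every point of $A_i$ by a leg depending continuously
on the two points.
\end{lemma}

\begin{proof}
We use induction on $j$, counting a small interval around $\rho_0$ as a
corridor for $\rho_0$. Let $A_0',\dots,A_{m'}'$ be a corridor for
$\rho_{j-1}$. After shrinking $A'_0$ around $\rho_{j-1}$, there is an open arc
$A\ni\ell_j$ such that all segments from $A$ to $A_0'$ are legs. The arcs of
lemma~\ref{hops} cover the connected set $\partial D_j$, so there is a chain
$U_1\ni p,\ \dots,\ U_s\ni\ell_j$ of them in which consecutive arcs overlap.
Then
\[
U_1,\quad U_1\cap U_2,\ \dots,\ U_{s-1}\cap U_s,\quad U_s\cap A,\quad
A_0',\dots,A_{m'}'
\]
is a corridor for $p$.
\end{proof}

Corridors provide both the tracers and the drivers.

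\begin{lemma}\label{tracer}
Let $p\in\partial D_j$, $t\in\R$ and $u>0$, and let $F\subset\R$ be finite.
There is a run made of legs that leaves $p$ at time $t$ with normal speed $u$,
ends at the left exit, and has no collision at a time in $F\cap(t,\infty)$.
\end{lemma}

\begin{proof}
Take a corridor for $p$, put $x_0=p$, and choose $x_i\in A_i$ for
$i=1,\dots,m$ in turn. The earlier choices fix the time and the normal speed
$u'$ at $x_{i-1}$. For $i<m$, only finitely many choices of $x_i$ give the
next leg a given duration $\tau$. For a hop this is lemma~\ref{timing}. For a
segment, $x_i$ must lie on the line $\{x:(x-x_{i-1})\cdot e=u'\tau\}$, where
$e$ is the outward normal at $x_{i-1}$, and a line meets a circle at most
twice. So all but finitely many $x_i\in A_i$ give an arrival time outside $F$.
The exit point $x_m$ is arbitrary.
\end{proof}

\begin{lemma}\label{driver}
Let $1\le j\le N$, $\alpha,\beta\in\R$ and $\delta>0$. There is a run from the
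left exit back to it, made of legs and reversed legs and lasting less than
$\delta$, that collides with $D_j$ exactly once, with $\vin=\alpha$ and
$\vout=\beta$, and touches none of $D_{j+1},\dots,D_N$.
\end{lemma}

\begin{proof}
Take a corridor for $\rho_{j-1}$ and fix $x_i\in A_i$ for $1\le i\le m$. For
small $|s|$, the ray from $\ell_j$ in direction $(-1,s)$ arrives at a point
$x_0(s)\in A_0$. The legs through $\ell_j,x_0(s),x_1,\dots,x_m$ form an
admissible path to the left exit which, after its starting point, meets no
disk other than $D_1,\dots,D_{j-1}$. Let $\sigma(s)$ be the duration of the
run along this path with initial velocity $(-1,s)$. The function $\sigma$ is
continuous near $0$.

Given $b\in\R$ and a large $V$, take $s=b/V$ and speed this run up by the
factor $V$. We get a run $R(V,b)$ that leaves $\ell_j$ with velocity $(-V,b)$
and lasts $\sigma(b/V)/V$. Now traverse $R(V,-\alpha)$ backwards and then
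$R(V,\beta)$ forwards. This motion reaches $\ell_j$ with velocity $(V,\alpha)$
and leaves with velocity $(-V,\beta)$. It is therefore a run with the required
collision, and its duration is $O(1/V)$ as $V\to\infty$.
\end{proof}

We can now prove the theorem of Eckmann and Jacquet.

\begin{theorem}\label{main}
Let the chain be 1-controllable. For every admissible state $\xi_0$ there are
a time $T>0$ and a realization $\I_*$ on $[0,T]$ such that:
\begin{enumerate}
\item[\textup{(a)}] under $\I_*$, the particles of $\xi_0$ perform an
admissible movie starting from their given positions and velocities;
\item[\textup{(b)}] $\Phi^T(\xi_0,\I_*)=\xig$;
\item[\textup{(c)}] for every neighbourhood $W$ of $\xig$ there is an open set
$\mathcal B\ni\I_*$ of realizations such that, for all $\I\in\mathcal B$, the
state $\Phi^T(\xi_0,\I)$ contains no particle and lies in $W$.
\end{enumerate}
Moreover, Liouville-almost every state is admissible.
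\end{theorem}

\begin{proof}
\textbf{Step 1: the tracers.} Let $F$ be the set of times $t_i$ at which
particles of $\xi_0$ first reach a disk. Take these particles one at a time.
Prolong the initial flight of each by a run from lemma~\ref{tracer}, with the
normal speed at which it arrives, and then add the new collision times to $F$.
The other particles of $\xi_0$ reach an exit by themselves. We now have $n$
runs that end at the exits, and all their collision times are distinct. Fix
$T>0$ larger than all the exit times.

\medskip\noindent
\textbf{Step 2: the disks.} Consider a finite family of runs with distinct
collision times, together with step functions $\omega_1,\dots,\omega_N$ on
$[0,T]$. By \eqref{rule}, they obey the laws of motion precisely when, for
each $j$, the function $\omega_j$ jumps only at collisions with $D_j$, and at
each such collision
\begin{equation}\label{match}
\omega_j(t-)=\vout,\qquad \omega_j(t+)=\vin .
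\end{equation}
Starting from the runs of step~1, we arrange this for $j=N,N-1,\dots,1$, in
that order.

At stage $j$, choose a step function $\omega_j$ that equals the given initial
spin near $0$, vanishes near $T$, and satisfies \eqref{match} at the
collisions of the current family with $D_j$. These conditions only prescribe
its values next to finitely many distinct times. So we may require that its
other jumps, which we call \emph{free}, avoid all current collision times. By
adding a constant on a short subinterval of $(0,T)$ away from those times, we
may also require
\[
\varphi_j(0)+\int_0^T\omega_j(t)\,dt=0 \pmod{2\pi}.
\]
Choose $\delta$ so small that the intervals $(t-\delta,t+\delta)$ around the
free jumps $t$ are disjoint, lie in $(0,T)$, and contain no current collision
time. For each free jump $t$, add to the family a run from lemma~\ref{driver}
with $\alpha=\omega_j(t+)$ and $\beta=\omega_j(t-)$, shifted so that it hits
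$D_j$ at time $t$. The collision times are still distinct, and the condition
now holds for $D_j$. It still holds for $D_{j+1},\dots,D_N$, since the new
runs do not touch these disks.

After stage $1$ the family is a true motion of the system. Let $\I_*$ list the
initial data of the added runs. Then (a) and (b) hold.

\medskip\noindent
\textbf{Step 3: nearby realizations.} The initial flights of the tracers do
not depend on $\I$. Every other flight under $\I_*$ is a leg or a reversed
leg, so it meets the boundary only transversally and away from the corners. It
therefore persists under small changes of its initial time, position and
velocity, and its final data vary continuously. The finitely many collisions
occur at distinct times. By induction over them in chronological order, for
$\I$ near $\I_*$ they occur in the same order, with times and outcomes
continuous in $\I$, and all particles leave before $T$. Hence
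$\Phi^T(\xi_0,\I)$ contains no particle and is continuous in $\I$ near $\I_*$.
This proves (c).

\medskip\noindent
\textbf{Step 4: almost every state.} We use the following classical theorem
(\cite{S,BS}; see \cite{Re} for tables with cusps): \emph{the billiard flow in
a connected domain of a flat two-torus, bounded by finitely many dispersing
circular arcs, is ergodic.} Gluing the two openings of $\Gbox$ to each other
produces such a table, in which $D$ is merely a marked region. Until it
reaches a disk or an exit, a particle of the chain projects to an orbit of
this table. Almost every orbit misses the corners, is never tangent to
$\partial D$ and, by ergodicity, enters $D$. So the conditions of
definition~\ref{admissible} on each single particle hold almost everywhere.
Finally, for fixed positions and directions, $t_i$ is inversely proportional
to $|v_{0,i}|$. Thus $t_i=t_{i'}$ with $i\ne i'$ happens only on a null set.
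\end{proof}

\begin{remark}\label{literal}
In (c) one cannot replace $W$ by $\{\xig\}$, even for almost every $\xi_0$.
Let $\xi_0$ have no particles and $\omega_1(0)\neq0$; such states form a set
of positive measure. Suppose that $\Phi^T(\xi_0,\I)=\xig$, and let $\I_s$ be
$\I$ delayed by a small $s>0$. The angles have no influence on the collisions.
So under $\I_s$, with no injections after $T$, the chain is empty and at rest
at time $T+s$, with $\varphi_1=s\,\omega_1(0)\ne0$. Since $\xig$ is
stationary, $\Phi^T(\xi_0,\I_s)\neq\xig$. But $\I_s\to\I$ as $s\to0$, so no
non-empty open set of realizations leads exactly to $\xig$.
\end{remark}

\begin{remark}
Rule \eqref{rule} is reversible. Suppose that $\xi_1$ becomes admissible when
all its velocities and spins are reversed. Playing the motion of
theorem~\ref{main} for that state backwards leads from $\xig$ to $\xi_1$. As
observed in \cite{EJ}, the baths can thus take almost any state to almost any
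other.
\end{remark}

\section{Concluding remarks}

The proof works because the problem is triangular: a driver for $D_j$ disturbs
only disks to the left of $D_j$, and their histories have not yet been chosen.
Steps 1--3 use little else. They allow different 1-controllable cells with
matching openings, and any prescribed final angles and spins.

They also allow any moment of inertia. For the collision law of \cite{LLM,Y}
with parameter $0<\eta<\infty$, and with $\omega_j$ the velocity of the rim,
condition \eqref{match} becomes
\[
\omega_j(t-)=\vin+\frac{1+\eta}{2\eta}\,(\vout-\vin),\qquad
\omega_j(t+)=\omega_j(t-)-\frac1\eta\,(\vout-\vin).
\]
This is a linear bijection between $(\vin,\vout)$ and
$(\omega_j(t-),\omega_j(t+))$, so lemma~\ref{driver} again produces any
desired jump. The existence of a steady state out of equilibrium is a separate
problem, on which the argument has no bearing.

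\end{document}
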